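\documentclass[10pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[mathcal]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\SG}{\Sigma^{\infty}_{+}G}
\newcommand{\arr}{\longrightarrow}
\newcommand{\fat}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Map}{Map}

\title[The Morita equivalence for parametrized spectra]{A short proof of the Morita equivalence for parametrized spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lind and Malkiewich showed that parametrized spectra over $BG$ are Quillen equivalent to $\SG$-modules when $G$ is a well-based group-like topological monoid. We give a short and elementary proof, in which the fiber functor is the left adjoint. It needs no localization, no quasifibrations, and none of the theory of $qf$-cells. It also produces a single Quillen adjunction for every such $G$, with no cell structure assumed.
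\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Up to homotopy, a parametrized spectrum over a connected space amounts to one fiber together with an action of the loop space. For $\infty$-categories this is explained by Ando, Blumberg, and Gepner \cite{ABG}. Lind and Malkiewich \cite{LM} established it for two specific model categories: May and Sigurdsson's parametrized spectra \cite{MS}, and the orthogonal module spectra of Mandell, May, Schwede, and Shipley \cite{MMSS}. We give a new proof of their main theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be a well-based group-like topological monoid. Then there is a Quillen equivalence
\[
L \colon \Sp_{BG} \rightleftarrows \Mod_{\SG} \colon R,
\]
with left adjoint $L$, between the stable model categories of parametrized spectra over $BG$ and of $\SG$-modules.
\end{theorem}

In \cite{LM} the left adjoint is a Borel construction, as it is in Shulman's comparison for spaces \cite[\S8]{Sh}. Malkiewich gives a later account for topological groups in \cite[\S8.2]{Mal19}. A left adjoint with values in $\Sp_{BG}$ has to produce the special $qf$-cells of May and Sigurdsson, so Lind and Malkiewich replace $EG$ by a $qf$-cofibrant $G$-space and invoke the pushout-product theorem for parametrized spectra. They then pass through a Bousfield localization, the aggregate model structure, and identify homotopy fibers with the quasifibration lemma behind Quillen's Theorem B. Their adjunction is constructed when $G$ is a retract of a CW complex. Other monoids are reached by CW approximation, hence by a zig-zag \cite[\S\S5--6]{LM}.

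All of these steps can be avoided by running the adjunction the other way. We take a weakly contractible $G$-space $E$ over $BG$ with fibers equivalent to $G$, and set
\[
LM = (E \times_{BG} M)/E.
\]
Each level of $RX$ is then a fibration whose fibers are equivalent to the corresponding level of $X$. So $R$ preserves and reflects stable equivalences, by their definition. The unit is a level equivalence on cofibrant spectra because $E$ is weakly contractible, and the theorem follows formally. When $G$ is a group we may take $E = EG$, and the proof is finished. When $G$ is a monoid we glue $E$ together from trivial pieces over an open cover. We never use the equivalence $G \simeq \Omega BG$, or any comparison between $G$-objects and objects over $BG$.

The direction of the adjunction is not new. For simplicial groups it goes back to Dror, Dwyer, and Kan \cite{DDK}, and Braunack-Mayer treats retractive simplicial sets and symmetric spectra in this way, using Kan's loop group \cite[\S1.3]{BM1}, \cite[\S2.2]{BM2}. Gluing along a cocycle by means of simplices comes from Segal \cite{Seg68}; see also Wirth and Stasheff \cite{WS}. Our description of the classifying space by particles is Segal's \cite{Seg73}, and the use of cut points is borrowed from the study of cobordism categories \cite{GMTW}. What we add is that this gluing makes pullback a left Quillen functor for any group-like topological monoid, and that little else is needed for the stable theorem. We do not revisit the further results of \cite{LM} on general topological categories, base change, and duality.

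\subsection*{Outline}
In \S\ref{sec:cells} we record what we need about the model structures. In \S\ref{sec:adjunction} we prove the Quillen equivalence from three conditions on $E$, which are evident for groups. In \S\ref{sec:monoid} we construct $E$ for monoids.

\subsection*{Conventions}
As in \cite{MS}, we work in the category $\cK$ of $k$-spaces, and we require $G$ and all base spaces to be weak Hausdorff. Remark \ref{rem:wh} covers the convention in which every space is weak Hausdorff. For spaces, \emph{equivalence} means weak homotopy equivalence and \emph{fibration} means Serre fibration. The monoid $G$ is \emph{well-based} if $\{1\} \arr G$ is a closed Hurewicz cofibration, and \emph{group-like} if $\pi_0 G$ is a group. The space $BG$ is the geometric realization of its nerve $N_\bullet G$.

\section{Cells and stable equivalences}\label{sec:cells}

The category $\cK/B$ of spaces over $B$ and the category $G\cK$ of left $G$-spaces carry their usual model structures, with the equivalences and fibrations of underlying spaces. The generating cofibrations are the inclusions $S^{n-1} \arr D^n$ of disks over $B$ in the first case, and the maps $G \times S^{n-1} \arr G \times D^n$ in the second. The category $\cK/B$ is cartesian closed \cite[\S1.3]{MS}, so fiber products over $B$ preserve colimits in each variable.

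An \emph{ex-space} is a space over $B$ with a section. The category $\Sp_B$ consists of enriched diagrams $V \longmapsto M_V$ of ex-spaces, indexed by the category $\mathscr J$ that defines orthogonal spectra. We write $M_b$ for the fiber spectrum at $b \in B$, and $F_V$ for the left adjoint of evaluation at $V$. Apart from its existence, we use only the following two properties of the stable model structure. Both are immediate from its definition \cite[\S12.3]{MS}.
\begin{itemize}
\item[(S1)] Every cofibration is a retract of a relative cell complex built from maps $F_V(S^{n-1}_+ \arr D^n_+)$, for disks $D^n$ over $B$.
\item[(S2)] Level equivalences are stable equivalences. If all levels of $M$ and $N$ are fibrations over $B$, then $M \arr N$ is a stable equivalence exactly when every $M_b \arr N_b$ is a $\pi_*$-isomorphism.
\end{itemize}
May and Sigurdsson allow only certain disks in (S1), but it will not matter which. Since the spaces $\mathscr J(V,W)$ are based CW complexes, each level of a map $F_V(S^{n-1}_+ \arr D^n_+)$ is a relative cell complex. Therefore, if $M$ is cofibrant, every section $B \arr M_V$ is a cofibration in $\cK/B$.

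A $\SG$-module is a $\mathscr J$-diagram of based $G$-spaces. The stable equivalences of modules are the $\pi_*$-isomorphisms, and the generating cofibrations are the maps $F_V(G \times S^{n-1} \arr G \times D^n)_+$ \cite[12.1]{MMSS}; see \cite[\S14.1]{MS} for $k$-spaces. By the long exact sequence \cite[7.4]{MMSS}, a cofibration of modules is a stable equivalence if its cofiber has trivial homotopy groups.

\section{Spectra over $B$ and $G$-spectra}\label{sec:adjunction}

Let $E$ be a left $G$-space and let $p \colon E \arr B$ be a $G$-invariant map. The functor
\[
T \colon \cK/B \arr G\cK, \qquad TA = E \times_B A,
\]
has a right adjoint $R$. The space $RX$ consists of the equivariant maps in the fiberwise mapping space from $E$ to $B \times X$, so that $(RX)_b = \Map^G(E_b, X)$.

\begin{definition}\label{def:admissible}
The map $p$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $T$ is a left Quillen functor,
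\item[(A2)] each fiber $E_b$ has a point $e_b$ whose orbit map $G \arr E_b$ is an equivalence,
\item[(A3)] $E$ is weakly contractible.
\end{itemize}
\end{definition}

\begin{example}\label{ex:group}
If $G$ is a well-based group, then $EG \arr BG$ is a principal bundle with contractible total space \cite[8.2]{May}. Its pullback to any disk is trivial, so $T$ takes generating cofibrations and generating acyclic cofibrations to their products with $G$. Thus $EG \arr BG$ is admissible.
\end{example}

For an ex-space $A$, let $LA$ be the based $G$-space $TA/E$, where $E = TB$ is included by the section. Since $R(\ast) = B$, the functor $R$ takes based $G$-spaces to ex-spaces, and in this form it is right adjoint to $L$. As $T$ commutes with colimits and with products by a fixed space, $L$ commutes with smash products by based spaces. We may therefore apply both functors levelwise to obtain an adjunction
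\[
L \colon \Sp_B \rightleftarrows \Mod_{\SG} \colon R,
\qquad\text{with}\qquad L F_V(A_+) \cong F_V (TA)_+ .
\]

\begin{theorem}\label{thm:admissible}
If $p$ is admissible, then $(L,R)$ is a Quillen equivalence.
\end{theorem}

We assume that $p$ is admissible for the rest of this section, and begin with spaces.

\begin{lemma}\label{lem:spaces}
Let $X$ be a $G$-space.
\begin{itemize}
\item[(i)] The projection $RX \arr B$ is a fibration, and evaluation at $e_b$ is an equivalence $(RX)_b \arr X$.
\item[(ii)] The functor $T$ preserves and reflects equivalences.
\item[(iii)] The counit $\varepsilon \colon TRX \arr X$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every $G$-space is fibrant, so $RX$ is fibrant by (A1). The $G$-space $E_b = T\{b\}$ is cofibrant, so the equivalence $G \arr E_b$ is a $G$-homotopy equivalence. Now apply $\Map^G(-,X)$.

(ii) An equivalence factors as an acyclic cofibration followed by an acyclic fibration. The functor $T$ preserves the first by (A1), and the second because acyclic fibrations are stable under pullback. So $T$ preserves equivalences.

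If $A \arr B$ is a fibration, then $TA \arr E$ is a fibration over a weakly contractible space. Hence the inclusion of its fiber over $e_b$ is an equivalence
\begin{equation}\label{eq:fiber}
A_b \overset{\simeq}{\arr} TA .
\end{equation}
Suppose that $Tf$ is an equivalence. Since $T$ preserves equivalences, we may replace $f$ by a map between fibrations over $B$. By \eqref{eq:fiber} this map is an equivalence on every fiber, so it is an equivalence.

(iii) The composite of $\varepsilon$ with the equivalence \eqref{eq:fiber} for $A = RX$ is the equivalence in (i).
\end{proof}

\begin{lemma}\label{lem:unit}
If $M$ is cofibrant, then the unit $\eta \colon M \arr RLM$ is a level equivalence.
\end{lemma}

\begin{proof}
Let $A = M_V$. The section $B \arr A$ is a cofibration, so $E \arr TA$ is a cofibration of $G$-spaces and has the homotopy extension property. By (A3) and the gluing lemma, the quotient map $TA \arr LA$ is an equivalence. This quotient map is the composite
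\[
TA \xrightarrow{\ T\eta\ } TRLA \xrightarrow{\ \varepsilon\ } LA .
\]
By parts (iii) and (ii) of Lemma \ref{lem:spaces}, $\eta$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Let $X$ be a module. By Lemma \ref{lem:spaces}(i), the levels of $RX$ are fibrations and there are natural level equivalences $(RX)_b \arr X$. So $R$ preserves and reflects stable equivalences, by (S2). The adjoint of a map $f \colon LM \arr X$ is $Rf \circ \eta$, and Lemma \ref{lem:unit} gives:
\begin{itemize}
\item[($\ast$)] for cofibrant $M$, a map $LM \arr X$ is a stable equivalence if and only if its adjoint $M \arr RX$ is.
\end{itemize}
It only remains to see that $L$ is left Quillen. It preserves cofibrations by (S1), (A1), and the formula $LF_V(A_+) \cong F_V(TA)_+$. Let $i$ be an acyclic cofibration with cofiber $C$. The map $B \arr C$ from the zero object is a pushout of $i$, so $C$ is cofibrant and $C \arr B = R(\ast)$ is a stable equivalence. By ($\ast$), so is $LC \arr \ast$. Since $LC$ is the cofiber of the cofibration $Li$, the map $Li$ is a stable equivalence.
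\end{proof}

Together with Example \ref{ex:group}, this proves Theorem \ref{thm:main} for groups.

\section{The case where $G$ is a group-like monoid}\label{sec:monoid}

For a monoid, $EG \arr BG$ need not be locally trivial, and we use a substitute for it. We write $\fat{-}$ for the realization of a semi-simplicial space, which makes only the face identifications. It takes levelwise equivalences to equivalences \cite[Theorem 2.2]{ERW}.

\begin{theorem}\label{thm:existence}
If $G$ is group-like, there is an admissible map $E \arr B$ with $B = \fat{N_\bullet G}$.
\end{theorem}

Write $\Delta^n = \{0 \le x_1 \le \dots \le x_n \le 1\}$. A point of $G^n \times \Delta^n$ is a list of particles in $[0,1]$, the one at $x_i$ having label $g_i$. The identifications in $B$ multiply the labels of particles that collide, and delete particles at $0$ and $1$.

For $0 < t < 1$, let $U_t \subset B$ be the open set of configurations with no particle at $t$. Let $G^+ = G \sqcup \{\varnothing\}$ be the monoid obtained by adjoining a new unit, the empty product. For $s < t$, the ordered product of the labels between $s$ and $t$ defines a map
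\[
g_{st} \colon U_s \cap U_t \arr G^+, \qquad\text{and}\qquad g_{rs}\, g_{st} = g_{rt} \text{ on } U_r \cap U_s \cap U_t.
\]
It is continuous because, on the preimage of $U_s \cap U_t$ in $G^n \times \Delta^n$, the set of indices $i$ with $s < x_i < t$ is locally constant.

Below, $\sigma = \{t_0 < \dots < t_k\}$ ranges over the nonempty finite subsets of $(\frac12, 1)$. Put $U_\sigma = \bigcap_i U_{t_i}$, and for a space $A$ over $B$ let $A_\sigma \subset A$ be the preimage of $U_\sigma$. Define a semi-simplicial left $G$-space by
\[
Z_k(A) = \coprod_{|\sigma| = k+1} G \times A_\sigma .
\]
The face map $d_i$ deletes $t_i$ from $\sigma$. It is the inclusion on $G \times A_\sigma$ for $i > 0$, and
\[
d_0(g,a) = (g \cdot g_{t_0 t_1}(a),\, a).
\]
Set $E = \fat{Z_\bullet(B)}$, with its projection to $B$. Since pullback preserves colimits, we have $TA = \fat{Z_\bullet(A)}$.

Call a set $W = U_s \cap U_t$ with $s \le \frac12 < t$ a \emph{chart}. The charts form an open cover of $B$, because a configuration has only finitely many particles.

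\begin{lemma}\label{lem:chart}
For spaces $A$ over a fixed chart $W$, there are natural equivalences of $G$-spaces $G \times A \longleftarrow G \times CA \arr TA$, where $CA = \fat{[k] \mapsto \coprod_{|\sigma| = k+1} A_\sigma}$.
\end{lemma}

\begin{proof}
Let $W = U_s \cap U_t$. A point of $CA$ is a point $a \in A$ together with a formal convex combination of indices $r$ such that $a \in A_{\{r\}}$. Since $A_{\{t\}} = A$, the linear homotopy toward the vertex $t$ shows that $CA \arr A$ is a homotopy equivalence.

Since $s < t_0$ for every $\sigma$, we may define
\[
G \times A_\sigma \arr G \times A_\sigma, \qquad (g,a) \longmapsto (g \cdot g_{s t_0}(a),\, a).
\]
The identity $g_{st_0}\, g_{t_0t_1} = g_{st_1}$ shows that these maps realize to a $G$-map $G \times CA \arr TA$. Each of them is a map of trivial fibrations over $A_\sigma$, given on fibers by right translations. These translations are homotopy equivalences because $G$ is group-like. So we have a levelwise equivalence, and its realization is an equivalence.
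\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Condition (A2) is Lemma \ref{lem:chart} with $A = \{b\}$.

For (A1), let $D$ be a disk over $B$ with boundary $S$. Adding the skeleta of $TD$ one at a time exhibits $TS \arr TD$ as a countable composite of pushouts of coproducts of the maps
\[
G \times (S_\sigma \times \Delta^k \,\cup\, D_\sigma \times \partial\Delta^k) \arr G \times D_\sigma \times \Delta^k .
\]
The open set $D_\sigma \subset D$ is a smooth manifold with boundary $S_\sigma$, so it can be triangulated with $S_\sigma$ as a subcomplex \cite[10.6]{Mun}. The displayed maps are therefore cofibrations of $G$-spaces, and it follows that $T$ preserves cofibrations.

If $D^n \times I$ lies over a chart, then $T(D^n \times \{0\}) \arr T(D^n \times I)$ is also an equivalence, by Lemma \ref{lem:chart}. By adjunction, for any fibration $X \arr X'$ of $G$-spaces, the map $RX \arr RX'$ restricts to a fibration over the preimage in $RX'$ of each chart. A map that is a fibration over each set of an open cover is a fibration \cite[6.3.3]{tD}. So $R$ preserves fibrations, and (A1) holds.

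For (A3), observe that
\[
(g_{t_0t_1}, \dots, g_{t_{k-1}t_k}) \colon U_\sigma \arr (G^+)^k
\]
is a homotopy equivalence. A section takes $(h_1, \dots, h_k)$ to the configuration with a particle labeled $h_i$ at the midpoint of $(t_{i-1}, t_i)$ for each $h_i \ne \varnothing$. We deform $U_\sigma$ onto this section by moving particles linearly: those in $(t_{i-1},t_i)$ to its midpoint, those below $t_0$ to $0$, and those above $t_k$ to $1$.

This gives a levelwise equivalence from $Z_\bullet(B)$ to the semi-simplicial space
\[
Y_k = \coprod_{|\sigma| = k+1} G \times (G^+)^k .
\]
Here $d_i$ deletes $t_i$ and acts on $(h_0, h_1, \dots, h_k)$ as in the bar construction: it multiplies $h_i$ by $h_{i+1}$ if $i < k$, and drops $h_k$ if $i = k$. By compactness, a map from a sphere to $\fat{Y_\bullet}$ involves only finitely many $\sigma$. So for some $r > \frac12$ it lands in the part $\fat{Y_\bullet^{>r}}$ indexed by the sets $\sigma \subset (r,1)$. Define $c \colon Y^{>r}_k \arr Y_{k+1}$ by
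\[
c(\sigma;\, h_0, \dots, h_k) = (\{r\} \cup \sigma;\, 1, h_0, \dots, h_k).
\]
Then $d_0 c$ is the inclusion, $d_{i+1} c = c\, d_i$ for $k \ge 1$, and $d_1 c$ is constant at $(\{r\}; 1)$ for $k = 0$. These identities say that $c$ extends the inclusion $\fat{Y_\bullet^{>r}} \arr \fat{Y_\bullet}$ over the cone on its source. Hence $\fat{Y_\bullet}$ is weakly contractible, and so is $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $G$ is well-based, the degeneracies of $N_\bullet G$ are closed Hurewicz cofibrations. For any such simplicial space, the quotient map from $\fat{-}$ to the ordinary realization is a homotopy equivalence \cite[A.1(iv)]{Seg74}. Choose a homotopy inverse $h \colon BG \arr B$, and pull back the admissible map of Theorem \ref{thm:existence} along $h$.

The pullback $h^*E \arr BG$ satisfies (A1) because composition with $h$ is a left Quillen functor $\cK/BG \arr \cK/B$. It satisfies (A2) because its fibers are fibers of $E$. It satisfies (A3) because $h^*E = T(BG) \arr TB = E$ is an equivalence, by Lemma \ref{lem:spaces}(ii). Theorem \ref{thm:admissible} now applies.
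\end{proof}

\begin{remark}\label{rem:wh}
The adjunction restricts to weak Hausdorff spaces, where the same proof goes through. For $L$ this holds because we collapse a closed subspace. For $R$ it is an instance of Lewis's observation on open maps \cite{Lewis}, as follows. Each projection $TA \arr A$ is open, since the maps $G \times A_\sigma \times \Delta^k \arr A$ are. Given two maps $K \arr RX$, let $K_0 \subset K$ be the closed set on which they have the same projection to the base. The points of $K_0$ where they differ form the image of the set where the two adjoint maps $TK_0 \arr X$ differ. That set is open when $X$ is weak Hausdorff. So the two maps agree on a closed set, and $RX$ is weak Hausdorff.
\end{remark}

\begin{remark}
Properties (S1) and (S2) also hold for Malkiewich's stable $q$-model structure \cite[Theorem 5.3.1]{Mal23}, in which all disks are allowed. The same adjunction is therefore a Quillen equivalence for that model structure too.
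\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG} M.~Ando, A.~J.~Blumberg, and D.~Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem{BM1} V.~Braunack-Mayer, \emph{Combinatorial parametrised spectra}, arXiv:1907.08496.

\bibitem{BM2} V.~Braunack-Mayer, \emph{Strict algebraic models for rational parametrised spectra I}, arXiv:1910.14608.

\bibitem{tD} T.~tom Dieck, \emph{Algebraic topology}, European Mathematical Society, 2008.

\bibitem{DDK} E.~Dror, W.~G.~Dwyer, and D.~M.~Kan, \emph{Equivariant maps which are self homotopy equivalences}, Proc. Amer. Math. Soc. \textbf{80} (1980), 670--672.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

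\bibitem{Lewis} L.~G.~Lewis, Jr., \emph{Open maps, colimits, and a convenient category of fibre spaces}, Topology Appl. \textbf{19} (1985), 75--89.

\bibitem{LM} J.~A.~Lind and C.~Malkiewich, \emph{The Morita equivalence between parametrized spectra and module spectra}, Contemp. Math. \textbf{707} (2018), arXiv:1702.07794.

\bibitem{Mal19} C.~Malkiewich, \emph{Parametrized spectra, a low-tech approach}, arXiv:1906.04773.

\bibitem{Mal23} C.~Malkiewich, \emph{A convenient category of parametrized spectra}, arXiv:2305.15327.

\bibitem{MMSS} M.~A.~Mandell, J.~P.~May, S.~Schwede, and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. \textbf{82} (2001), 441--512.

\bibitem{May} J.~P.~May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc., no.~155, 1975.

\bibitem{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr., vol.~132, Amer. Math. Soc., 2006.

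\bibitem{Mun} J.~R.~Munkres, \emph{Elementary differential topology}, revised ed., Ann. of Math. Studies, vol.~54, Princeton Univ. Press, 1966.

\bibitem{Seg68} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem{Seg73} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

\bibitem{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Sh} M.~A.~Shulman, \emph{Parametrized spaces model locally constant homotopy sheaves}, Topology Appl. \textbf{155} (2008), 412--432.

\bibitem{WS} J.~Wirth and J.~Stasheff, \emph{Homotopy transition cocycles}, J. Homotopy Relat. Struct. \textbf{1} (2006), 273--283.

\end{thebibliography}

\end{document}
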